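```latex
\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\hy}{\hat y}
\newcommand{\rich}[1]{\mathring{\mathcal R}_{#1}}
\newcommand{\Fl}{\mathcal{F}\ell}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\codim}{codim}

\title{Connected components and maximality of real Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

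\begin{document}

\begin{abstract}
We give a closed formula for the number of connected components of the real points of an open Richardson variety, for every pair $v\le w$ and in every finite Lie type. In type A we also decide which open Richardson varieties are maximal in the sense of the Smith--Thom inequality. For instance, the intersection of two opposite big cells in $\Fl_n$ is maximal exactly when $n\le 4$. Both answers are read from the mod $2$ exchange matrix of the irreducible factors of chamber minors, which Serhiyenko and Sherman-Bennett describe in type A by skew shapes.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the real points of open Richardson varieties. Let $G$ be a split, simple, simply connected group over $\RR$. For $v\le w$ in its Weyl group, we write $\rich{v,w}\subset G/B$ for the variety of flags lying in both $BwB/B$ and $B_-vB/B$. Lusztig's totally positive part is one connected component of $\rich{v,w}(\RR)$. We address two old questions: how many components are there, and when do the real and complex points have the same total mod $2$ Betti number?

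For $\rich{e,w_0}\subset\Fl_n$, the first question goes back to Arnold. Shapiro--Shapiro--Vainshtein \cite{SSV97,SSV98} found $2,6,20,52$ components for $n=2,3,4,5$, and $3\cdot2^{n-1}$ for $n\ge6$. Other types and double Bruhat cells were studied in \cite{Rie,SSVZ,Zel,MR02,GSVb,Sev}. The usual method follows the signs of chamber minors as a point crosses a wall of a torus chart. When $v=e$ these minors are irreducible, and one sign changes at a time. For general $v$ they share factors, so many signs change together. To our knowledge, no formula for general $v\le w$ has been given.

Serhiyenko and Sherman-Bennett \cite{SSB} show in type A that left and right chamber minors factor in the same pattern, that this pattern is given by the components of skew shapes, and that it determines the quiver. Over $\RR$, the pattern says which signs change at each wall, and the quiver says which orthants the wall touches. Analogous seeds exist in all types \cite{CGGLSS,GLSBS,GLSB}.

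Fix this seed for $\rich{v,w}$ (see Section~\ref{sec:rich}). Let $f$ be its number of frozen variables and $(b_{kl})$ its exchange matrix. For mutable $k,l$, write $k\rightsquigarrow l$ if $b_{kl}$ is odd. A \emph{block} is a strongly connected component of this relation. Inside a block the relation is symmetric, so each block is a connected simple graph. Blocks are partially ordered by reachability.

The \emph{line graph} of a loopless multigraph $H$ has the edges of $H$ as vertices, two of them being adjacent when they share exactly one endpoint. The \emph{weight} of a connected graph $K$ is
\[
\omega(K):=2+\frac{p-5}{2^{g+1}}
\]
if $K$ is the line graph of a connected multigraph with $p$ vertices and $p-1+g$ edges, and $\omega(K):=2$ if $K$ is not a line graph. By Proposition~\ref{prop:weight}, the choice of multigraph does not matter.

\begin{maintheorem}\label{thm:A}
In every finite type and for all $v\le w$, the number of connected components of $\rich{v,w}(\RR)$ is
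\[
2^f\sum_{\mathcal A}\ \prod_{K\in\mathcal A}\omega(K),
\]
where $\mathcal A$ runs over the antichains of blocks, including the empty one. If $G$ is simply laced, this is $2^f\prod_K(1+\omega(K))$.
\end{maintheorem}

Write $b_*(Y):=\dim H^*(Y;\FF)$. Every real variety $X$ satisfies the Smith--Thom inequality $b_*(X(\RR))\le b_*(X(\CC))$. It is \emph{maximal}, or has the \emph{M-property}, if equality holds. The study of this property for intersections of Schubert cells was begun by Shapiro--Shapiro \cite{SS}. We settle it for all type A Richardson varieties.

\begin{maintheorem}\label{thm:B}
Let $v\le w$ in $S_n$. Then $\rich{v,w}$ is maximal if and only if every block is the line graph of a tree. Moreover, every block $K$ satisfies
\[
b_*(\rich{v,w}(\CC))-b_*(\rich{v,w}(\RR))\ \ge\ 2^f\bigl(|K|-2\omega(K)\bigr).
\]
\end{maintheorem}

The ``if'' direction holds in all simply laced types. We prove the converse only in type A. Any intersection of two big cells in $\Fl_n$ is the product of an affine space and some $\rich{e,w}$, and for these the criterion takes a familiar form.

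\begin{maintheorem}\label{thm:C}
For $w\in S_n$, the variety $\rich{e,w}$ is maximal if and only if its cluster type is a product of finite types $A_r$. In particular, $\rich{e,w_0}\subset\Fl_n$ is maximal if and only if $n\le4$.
\end{maintheorem}

Several ingredients come from earlier work. The passage from components to classes of sign vectors is the argument of Zelevinsky \cite{Zel} and Gekhtman--Shapiro--Vainshtein \cite{GSVa}. For one block, the classes were described in \cite{SSVZ} under an $E_6$ hypothesis. Seven \cite{Sev} treated the remaining graphs through a normal form, as well as certain non-symmetric cases. The relation between $E_6$ and line graphs appears in \cite{Cuy}. What Theorem~\ref{thm:A} adds is the closed form of the weight and the antichain rule, with no hypothesis on $v$, $w$ or the type.

Theorem~\ref{thm:B} needs different methods. The obstruction comes from Chern classes of an element of $K_2(\CC[\rich{v,w}])$. Lifts of cluster $2$-forms to $K_2$ go back to Fock--Goncharov \cite{FG}, and our comparison of real and complex tori is in the spirit of \cite{BFMH}. Maximality is proved using representations of $GL_2$ in characteristic $2$. This is modeled on the proofs of the curious Lefschetz property in \cite{LS,Mel,GLSBS}.

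Section~\ref{sec:background} collects the results we use. Section~\ref{sec:signs} reduces the count of components to single blocks, which are treated in Section~\ref{sec:block}. Sections~\ref{sec:obstruction} and~\ref{sec:maximal} contain the two directions of the maximality criterion. The main theorems are deduced in Section~\ref{sec:finish}.

\section{Background}\label{sec:background}

Cohomology has coefficients in $\FF$ unless we say otherwise. We set $[a]_+:=\max(a,0)$.

\subsection{Background on cluster varieties}\label{sec:cluster}

A \emph{seed} $\Sigma$ consists of algebraically independent variables $x_j$, $j\in M\sqcup F$, and integers $b_{jk}$ for $j\in M\sqcup F$ and $k\in M$. We require $d_kb_{kl}=-d_lb_{lk}$ for $k,l\in M$, for some positive integers $d_k$. Indices in $M$ are mutable and indices in $F$ are frozen. Put $m=|M|$, $f=|F|$, $d=m+f$ and $\hy_k=\prod_jx_j^{b_{jk}}$. Mutation at $k$ is given by
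\begin{equation}\label{eq:mutation}
x_kx_k'=(1+\hy_k)\prod_jx_j^{[-b_{jk}]_+},\qquad \hy_k'=\hy_k^{-1},\qquad
\hy_l'=\hy_l\,\hy_k^{[b_{kl}]_+}(1+\hy_k)^{-b_{kl}}\quad(l\ne k).
\end{equation}
\emph{All our seeds have really full rank}: the $\hy_k$ are part of a basis of the lattice of Laurent monomials. This is preserved by mutation and by freezing.

Let $T=\Spec\RR[x_j^{\pm1}]$, and let $T_k$ be the torus obtained by replacing the coordinate $x_k$ with $(1+\hy_k)/x_k$. Set
\[
X(\Sigma):=\Spec\Bigl(\RR[T]\cap\bigcap_{k\in M}\RR[T_k]\Bigr).
\]
By \cite{BFZ}, this ring is the upper cluster algebra. So $X(\Sigma)$ is unchanged by mutation, and it contains $T$ and the $T_k$ as open subsets.

If $(b_{kl})_{k,l\in M}$ is skew-symmetric, it defines a \emph{quiver} on $M$. A quiver is \emph{sink-recurrent} if it is empty, or if after mutations it has a sink $s$ such that deleting $s$, and deleting $s$ together with its neighbors, both give sink-recurrent quivers. Such quivers are locally acyclic \cite{GLSBS}. We use two results of Muller \cite{Mul}. If the quiver is locally acyclic, then $X(\Sigma)$ is a smooth variety. If freezing $I\subset M$ leaves a locally acyclic quiver, then the resulting variety is the open subset of $X(\Sigma)$ where $\prod_{j\in I}x_j\ne0$.

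\subsection{Background on Richardson varieties and chamber minors}\label{sec:rich}

\begin{thm}[\cite{CGGLSS,GLSBS,GLSB}]\label{thm:seed}
For $v\le w$ there is a seed $\Sigma$ of really full rank with $\rich{v,w}=X(\Sigma)$. If $G$ is simply laced, the seed is skew-symmetric and its quiver is sink-recurrent.
\end{thm}

These papers work over $\CC$. The initial cluster variables are Laurent monomials in generalized minors and hence are real, so the identification holds over $\RR$.

For $G=SL_n$ we always take Ingermanson's seed \cite{Ing}, which is a special case of the one in \cite{GLSBS}. It depends on a reduced word $s_{i_1}\cdots s_{i_\ell}$ for $w$ which is \emph{unipeak}: no strand of its wiring diagram rises after falling. The positions in the rightmost reduced subword for $v$ are \emph{hollow}, and the others are \emph{solid}. The torus $T$ is the Deodhar torus. By \cite{MR04} it is parametrized by
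\begin{equation}\label{eq:MR}
(t_c)_{c\text{ solid}}\longmapsto g_1\cdots g_\ell B,\qquad
g_c=\begin{cases}1+t_cE_{i_c+1,i_c}&c\text{ solid},\\ \dot s_{i_c}&c\text{ hollow},\end{cases}
\end{equation}
where $\dot s_i$ has the block $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in rows and columns $i,i+1$. The chamber to the left of crossing $c$ carries a left chamber minor $\Delta^\lambda_c$. It also carries a skew shape, bounded by the lattice paths of the row and column sets of its right chamber minor.

\begin{thm}[\cite{Ing,SSB}]\label{thm:SSB}
The variables $x_k$ correspond to the distinct components of these skew shapes, up to diagonal translation. Let $m_{ck}$ be $1$ if the $k$th component occurs in chamber $c$, and $0$ otherwise. Then $\Delta_c^\lambda=\prod_kx_k^{m_{ck}}$. A variable is frozen exactly when it occurs in a chamber open on the left. If $(B_{cc'})$ is the signed adjacency matrix of the wiring diagram quiver, then $b_{jk}=\sum_{c,c'}m_{cj}B_{cc'}m_{c'k}$.
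\end{thm}

\begin{example}\label{ex:running}
Take $v=12534$ and the word $s_4s_3s_2s_1s_4s_3s_2s_3s_4$, as in \cite{SSB}. The nine chamber minors are
\[
x_1,\ x_2,\ x_3,\ x_4,\ x_6,\ x_6x_9,\ x_7,\ x_9,\ x_9,
\]
and $x_1,\dots,x_4$ are frozen. So crossing the wall $x_9=0$ reverses three signs. Up to simultaneous inversion, $\hy_6=x_3/(x_1x_7)$, $\hy_7=x_4x_6/x_3$ and $\hy_9=x_3/x_2$. The blocks are $\{6,7\}$ and $\{9\}$, of weights $1$ and $\frac12$. Theorem~\ref{thm:A} gives $2^4\cdot2\cdot\frac32=48$ components.
\end{example}

\section{Correspondence between components and sign vectors}\label{sec:signs}

In this section, $X=X(\Sigma)$ is assumed to be a smooth variety. A vector $\eps\in\FF^{M\sqcup F}$ labels the orthant of $T(\RR)$ on which $x_j$ has sign $(-1)^{\eps_j}$. Put $y_k(\eps)=\sum_jb_{jk}\eps_j\in\FF$. These linear forms are independent, by really full rank. If $y_k(\eps)=1$, we may \emph{flip} $k$, which replaces $\eps$ by $\eps+\mathbf e_k$. Flips are reversible because $b_{kk}=0$. We call the resulting equivalence classes simply \emph{classes}.

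\begin{lem}[cf.\ \cite{Zel,GSVa}]\label{lem:walls}
The complement of $X'=T\cup\bigcup_kT_k$ in $X$ has codimension at least $2$. The components of $X(\RR)$ are in bijection with the classes.
\end{lem}

\begin{proof}
If the complement contained a prime divisor, some rational function on the smooth affine variety $X$ would have a pole along it and nowhere else. This contradicts $\RR[X']=\RR[X]$. Hence $X'(\RR)$ and the manifold $X(\RR)$ have the same components.

The set $T_k\setminus T$ is the smooth hypersurface $\hy_k=-1$ in $T_k$. Along it $x_k$ vanishes to first order, and no other $x_j$ vanishes. So near each of its real points it separates two orthants $\eps$ and $\eps+\mathbf e_k$ with $y_k(\eps)=1$. Conversely, if $y_k(\eps)=1$, we can solve $\hy_k=-1$ with each $x_j$, $j\ne k$, of sign $(-1)^{\eps_j}$.
\end{proof}

Suppose $k\rightsquigarrow l$. From $d_kb_{kl}=-d_lb_{lk}$, the $2$-adic valuation of $d_k$ is at least that of $d_l$, with equality exactly when $l\rightsquigarrow k$. So the relation is symmetric on each block, as claimed in the introduction. We write $K\ge L$ if a directed path leads from the block $K$ to the block $L$.

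\begin{defn}
Let $K$ be a graph with adjacency matrix $A$. A \emph{$K$-state} is a pair $(\theta,\eps)\in\FF^K\times\FF^K$. Put $y=\theta+A\eps$, and allow $\eps_k$ to be flipped when $y_k=1$. Let $n(K)$ be the number of classes of $K$-states with $y\ne0$. The other $2^{|K|}$ classes are single states.
\end{defn}

\begin{prop}\label{prop:antichain}
The number of classes in $\FF^{M\sqcup F}$ is $2^f\sum_{\mathcal A}\prod_{K\in\mathcal A}2^{-|K|}n(K)$, summed over antichains of blocks.
\end{prop}

\begin{proof}
For $\theta\in\FF^M$, consider flips on $\FF^M$ governed by $y_l=\theta_l+\sum_{k\in M}b_{kl}\eps_k$, and let $N(\theta)$ be the number of classes. Translating $\eps$ shows that $N(\theta)$ depends only on $\theta$ modulo the span of the mutable rows of $(b_{jk})$. Each choice of frozen signs gives a vector $\theta$. Since the $y_k$ are independent, these vectors are evenly distributed among the cosets. So the number we want is $2^{f-m}\sum_\theta N(\theta)$, and we must count classes of pairs $(\theta,\eps)$.

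Fix $\theta$ and a class $C\subset\FF^M$. Write $C_U$ for its projection to $U\subset M$. We first check that $C=\prod_LC_L$, the product over all blocks. If $U$ is an upward closed union of blocks, flips in $U$ depend only on $\eps|_U$ and change only $\eps|_U$. Hence $C_{U\cup L}=C_U\times C_L$ for each block $L\not\subset U$. The claim follows by adding the blocks one at a time from the top.

Call a block \emph{active} in a state if $y$ is nonzero on it. A flip at $k\in K$ leaves $y_k=1$ and changes $y$ only on blocks $L\le K$. So the antichain $\mathcal A$ of maximal active blocks is constant on $C$. Let $M_<$ be the union of the blocks strictly below a member of $\mathcal A$. Let $M_0$ be the union of the blocks not weakly below any member.

We show that $C_L=\FF^L$ for $L\subset M_<$. If $k$ can be flipped in some state of $C$ and $k\rightsquigarrow l$, then $l$ can be flipped just before or just after. So every vertex outside $M_0$ can be flipped in some state. Choose such a vertex $k\notin L$ with $k\rightsquigarrow l\in L$. Since $C$ is a product, $y_l$ takes both values on the states of $C$ with any given restriction to $L$. Thus $C_L+\mathbf e_l=C_L$. If $l'\in L$ is adjacent to $l$ and $\eps\in C$, then $l'$ can be flipped in one of $\eps$ and $\eps+\mathbf e_l$. So $C_L+\mathbf e_{l'}=C_L$ as well. As $L$ is connected, $C_L=\FF^L$.

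On $M_0$ we have $y=0$, and $\eps$ is constant. Every block above $K\in\mathcal A$ lies in $M_0$, so the flips in $K$ are those of $K$-states. Therefore a class with antichain $\mathcal A$ is specified by free choices of $\eps|_{M_0}$, of $\theta|_{M_<}$, and of a class of $K$-states with $y\ne0$ for each $K\in\mathcal A$. There are $2^m\prod_{K\in\mathcal A}2^{-|K|}n(K)$ such choices.
\end{proof}

\section{The weight of a block}\label{sec:block}

This section is devoted to the following count.

\begin{prop}\label{prop:weight}
For every connected graph $K$ we have $n(K)=2^{|K|}\omega(K)$. If $K$ is not a line graph, then $|K|\ge6$.
\end{prop}

\subsection{Line graphs}

\begin{proof}[Proof of Proposition~\ref{prop:weight} for line graphs]
Let $K$ be the line graph of a connected multigraph $H$ with $p$ vertices. Let $\partial\colon\FF^K\to\FF^p$ be the boundary map and $\delta$ its transpose. Then $A=\delta\partial$, the cycle space $Z=\ker\partial$ has dimension $g$, and the image of $\partial$ consists of the vertex sets of even size.

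Let $n_\theta$ be the contribution of $\theta$ to $n(K)$. It depends only on $\theta$ modulo the image of $\delta\partial$. Fix a vertex $o$ of $H$. Then $n'_\theta:=n_\theta+n_{\theta+\delta o}$ depends only on $\theta$ modulo the image of $\delta$. Each of the $2^g$ cosets has a unique representative vanishing on a fixed spanning tree. Summing over these representatives,
\begin{equation}\label{eq:average}
2^{-|K|}n(K)=2^{-g-1}\sum_\theta n'_\theta.
\end{equation}

Send $(\theta,\eps)$ to the vertex set $S=\partial\eps$, and send $(\theta+\delta o,\eps)$ to $S=\partial\eps+o$. In both cases $y=\theta+\delta S$. Form a graph on all vertex sets $S$ by joining $S$ to $S+\partial k$, with label $k$, whenever $(\theta+\delta S)_k=1$. The states and flips form a regular covering of this graph with group $Z$. Over a component there are $[Z:Z']$ classes, where $Z'$ consists of the sums of labels along its closed walks.

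Call $|S|$ the \emph{level} of $S$. An edge $k$ with $\theta_k=0$ moves an element of $S$ across $k$ to an unoccupied vertex. It can be used at each level $1,\dots,p-1$. The tree edges alone connect all sets of a given level, since their transpositions generate the symmetric group. An edge $k$ with $\theta_k=1$ adds or removes both of its endpoints, and joins level $j$ to level $j+2$ for each $0\le j\le p-2$. For $k$ outside the tree, let $z_k\in Z$ be its fundamental cycle.

If $\theta=0$, the components with more than one vertex are the levels $1,\dots,p-1$. Using $k$ once and returning along tree edges shows that $z_k\in Z'$. So $Z'=Z$ and $n'_0=p-1$.

If $\theta\ne0$, then $g>0$, and so $p\ge3$ because $K$ is connected. There are two components, the even and the odd levels. In each, $Z'$ contains $z_k$ when $\theta_k=0$, and $z_k+z_l$ when $\theta_k=\theta_l=1$. A closed walk returns to its level, so it takes an even number of steps with $\theta_k=1$. Thus $[Z:Z']=2$ and $n'_\theta=4$. Now \eqref{eq:average} equals $2^{-g-1}(p-1+4(2^g-1))=\omega(K)$.
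\end{proof}

\subsection{The remaining graphs}

Let $\Omega$ be a nondegenerate alternating form on an $\FF$-vector space $E$, and let $\mathcal B\subset E$ be linearly independent. Join $a,a'\in\mathcal B$ when $\Omega(a,a')=1$. In this case, replacing $a$ by $a+a'$ is called a \emph{slide}. Let $\Gamma$ be generated by the transvections $\tau_a(x)=x+\Omega(x,a)a$ for $a\in\mathcal B$. Slides do not change $\Gamma$, since $\tau_{a+a'}=\tau_{a'}\tau_a\tau_{a'}$.

\begin{thm}\label{thm:transvections}
Suppose that the graph of $\mathcal B$ is connected.
\begin{enumerate}
\item \cite{BH} A sequence of slides turns this graph into a tree.
\item \cite[Section 6]{SSVZ} If the graph contains the Dynkin diagram $E_6$ as an induced subgraph, then $\Gamma$ has $3\cdot2^{\dim E-|\mathcal B|}$ orbits on $E$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:weight} when $K$ is not a line graph]
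Let $E$ be the space of $K$-states, with the nondegenerate form $\Omega((\theta,\eps),(\theta',\eps'))=\eps^tA\eps'+\theta\cdot\eps'+\theta'\cdot\eps$. Let $\mathcal B$ consist of the vectors $(0,\mathbf e_k)$. Its graph is $K$, and the classes are the $\Gamma$-orbits. Slide $K$ to a tree.

Slides are reversible and preserve line graphs: for edges $ab$ and $bc$ of a multigraph, a slide replaces $ab$ by $ac$. So the tree is not a line graph. Suppose it contains no $E_6$, and take a longest path in it. Every other vertex is then a leaf attached to the second or the penultimate vertex of the path. Such a tree is the line graph of a path whose end edges have been multiplied, a contradiction.

So the tree contains $E_6$, and $|K|\ge6$. There are $3\cdot2^{|K|}$ classes, of which $2^{|K|}$ have $y=0$.
\end{proof}

\section{An obstruction to maximality}\label{sec:obstruction}

In this section, we show that $X(\CC)$ can have too many classes which survive on $T(\CC)$ for $X$ to be maximal. Let $a_j\in H^1(T(\CC))$ be the class of $x_j$, so that $H^*(T(\CC))$ is the exterior algebra on the $a_j$. We also write $y_k$ for $\sum_jb_{jk}a_j$.

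\subsection{Equivariant classes and functions of signs}

The group $C_2$ acts on $X(\CC)$ by conjugation. The Borel cohomology $H^*_{C_2}(X(\CC))$ is a finitely generated graded module over $H^*(BC_2)=\FF[u]$. Its rank is $b_*(X(\RR))$, by the localization theorem. Let $\mathcal L\subset H^*(X(\CC))$ be its image.

\begin{lem}\label{lem:equivariant}
\begin{enumerate}
\item We have $b_*(X(\CC))-b_*(X(\RR))=2\codim\mathcal L$. This vanishes exactly when $H^*_{C_2}(X(\CC))$ is free over $\FF[u]$.
\item Let $\alpha\in\mathcal L$ have degree $r$. There is a multilinear polynomial $\sum_{|I|\le r}c_I\eps_I$, constant on classes of sign vectors, with $\alpha|_T=\sum_{|I|=r}c_Ia_I$.
\end{enumerate}
\end{lem}

\begin{proof}
The Gysin sequence identifies $\mathcal L$ with the cokernel of $u$, and $H^*(X(\CC))/\mathcal L$ with the kernel of $u$. If the module has $\tau$ cyclic torsion summands, these have dimensions $b_*(X(\RR))+\tau$ and $\tau$. This gives (1).

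The generator of $H^1(\CC^*)$ has an equivariant lift which restricts to $0$ at the point $1$ and to $u$ at the point $-1$. Let $\tilde a_j$ be its pullback by $x_j$. By Leray--Hirsch, the squarefree products $\tilde a_I$ form an $\FF[u]$-basis of $H^*_{C_2}(T(\CC))$. So a lift of $\alpha$ restricts on $T$ to some $\sum c_Iu^{r-|I|}\tilde a_I$. Its restriction to a real point with signs $\eps$ is $u^r\sum c_I\eps_I$. Restriction to a point is locally constant on $X(\RR)$, which gives (2).
\end{proof}

\subsection{Chern classes}

For $\gamma\in H^2(T(\CC);\ZZ)$, the divided powers $\gamma^{[j]}=\gamma^j/j!$ are integral. Modulo $2$ they depend only on $\gamma$ modulo $2$, and they commute with linear substitutions.

\begin{prop}\label{prop:chern}
Let $X=\rich{v,w}$ in type A. There is $\gamma\in H^2(T(\CC);\ZZ)$ such that every $\gamma^{[j]}$ extends to $X(\CC)$, and $\partial\gamma/\partial a_k\equiv y_k\pmod 2$ for all $k\in M$.
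\end{prop}

We recall some facts from \cite[Sections 7--9]{Mil}. For a commutative ring $R$, the Steinberg group $\St(R)$ has generators $\mathsf x_{ij}(a)$. The kernel $K_2(R)$ of its map to $SL(R)$ is central. The upper and lower unitriangular groups $N$ and $N_-$ lift canonically. For a unit $z$, put
\[
\mathsf w_{ij}(z)=\mathsf x_{ij}(z)\mathsf x_{ji}(-z^{-1})\mathsf x_{ij}(z),\qquad \mathsf h_{ij}(z)=\mathsf w_{ij}(z)\mathsf w_{ij}(-1).
\]
The group generated by the $\mathsf w_{ij}(z)$ conjugates the $\mathsf x_{ij}(a)$ just as monomial matrices conjugate elementary ones. Its intersection with $K_2(R)$ is generated by the bimultiplicative symbols $\{z,z'\}$. We have $\mathsf h_{ij}(zz')=\{z,z'\}\mathsf h_{ij}(z)\mathsf h_{ij}(z')$. The commutator of lifts of $\operatorname{diag}(z_i)$ and $\operatorname{diag}(z_i')$ is $\prod_i\{z_i,z_i'\}$.

Finally, for a complex affine variety $Y$ there is a natural homomorphism $K_2(\CC[Y])\to K^{-2}_{\mathrm{top}}(Y(\CC))\cong K^0_{\mathrm{top}}(Y(\CC))$. Up to sign, it takes a symbol to the product of the classes of its entries. So elements of $K_2(\CC[Y])$ have Chern classes, and $\{z,z'\}$ has total Chern class $1\pm[z][z']$, where $[z]\in H^1(Y(\CC);\ZZ)$.

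\begin{proof}[Proof of Proposition~\ref{prop:chern}]
Let $R=\CC[X]$. The tautological flag lies in two cells, which gives a unique identity
\[
n\dot w=n_-\dot v\,h\,n'
\]
over $R$ with $n\in N\cap\dot wN_-\dot w^{-1}$, $n_-\in N_-\cap\dot vN_-\dot v^{-1}$, $n'\in N$ and $h$ diagonal. Lift $\dot s_i$ to $\tilde s_i=\mathsf w_{i,i+1}(-1)$. Let $\tilde w$ and $\tilde v$ be the products of these lifts over all positions and over the hollow positions. Lift $h$ to $\tilde h=\prod_i\mathsf h_{i,i+1}(f_i)$, where the $f_i$ are units of $R$. Define
\[
\xi:=(n_-\tilde v\tilde hn')^{-1}n\tilde w\in K_2(R),\qquad \gamma:=c_1(\xi)|_T.
\]

We compute $\xi$ over $\CC[T]$ by lifting the product \eqref{eq:MR}. The lift lies in $N_-\tilde v$, because at each solid position the preceding hollow letters send the simple root to a positive root. We also have
\[
\mathsf x_{i+1,i}(t)=\mathsf x_{i,i+1}(t^{-1})\,\mathsf h_{i+1,i}(t)\tilde s_i\,\mathsf x_{i,i+1}(t^{-1}).
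\]
Since the word is reduced, the lift therefore lies in $N\tilde wDN$, where $D=\prod_{c\text{ solid}}D_c(t_c)$ and $D_c(t)$ is the conjugate of $\mathsf h_{i_c+1,i_c}(t)$ by $(\tilde s_{i_c}\cdots\tilde s_{i_\ell})^{-1}$. Move superfluous root factors across $\tilde w$ and $\tilde v$. By uniqueness of $n$ and $n_-$, we get $n\tilde wD\in n_-\tilde vN$. Hence $\xi|_T=(D\tilde h)^{-1}$.

This element is a product of symbols. So its total Chern class has the form $\prod(1\pm[z][z'])=\exp(\gamma)$, and $c_j(\xi)$ extends $\gamma^{[j]}$.

Regard $\gamma$ as an alternating form on $H_1(T(\CC);\ZZ)$. Fix $k\in M$, and let $\lambda$ be the basis vector dual to $x_k$. It is the boundary of a small disc in $T_k(\CC)$ transverse to $\hy_k=-1$. Suppose $\mu$ is orthogonal to $\hy_k$. Rotating the coordinates $x_j$, $j\ne k$, according to $\mu$ sweeps this disc into a solid torus with boundary class $\lambda\wedge\mu$. Since $\gamma$ extends, $\gamma(\lambda,\mu)=0$. As $\hy_k$ is primitive, $\gamma(\lambda,\cdot)$ is an integer multiple of $[\hy_k]$. It remains to find $\mu$ with $\gamma(\lambda,\mu)$ odd.

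Write $\lambda$ and an arbitrary $\mu$ in the coordinates $t_c$, and substitute $t_c=z^{\lambda_c}z'^{\mu_c}$. The $f_i$ do not involve $z$, since they are units on $X$ and $\lambda$ bounds in $X(\CC)$. Each $D_c(t)$ lifts $\alpha_c^\vee(t)$ for some root $\alpha_c$. Collecting the factors involving $z$ on the left gives
\[
D\tilde h=\{z,z'\}^r\cdot\prod_cD_c(z^{\lambda_c})\cdot\Bigl(\prod_cD_c(z'^{\mu_c})\Bigr)\tilde h,\qquad
r\equiv\sum_c\lambda_c\mu_c+\sum_{c<c'}(\alpha_c,\alpha_{c'})\mu_c\lambda_{c'}\pmod 2.
\]
The middle factor comes from $K_2(\CC[z^{\pm1}])$ and the last from $K_2(\CC[z'^{\pm1}])$, so both have $c_1=0$. Thus $\gamma(\lambda,\mu)=\pm r$. Take for $\mu$ the unit vector at the last $c$ with $\lambda_c$ odd. Then $r$ is odd.
\end{proof}

\subsection{The inequality}

\begin{prop}\label{prop:defect}
Let $X=\rich{v,w}$ in type A, and let $K$ be a block. Then $b_*(X(\CC))-b_*(X(\RR))\ge2^f(|K|-2\omega(K))$.
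\end{prop}

\begin{proof}
Let $\rho$ restrict a class to $T$ and then set $a_l=0$ for $l\in M\setminus K$. By skew-symmetry, the forms $y_k$ with $k\in K$ involve only indices in $K\cup F$ modulo $2$, and they remain independent. So flips in $K$ divide $\FF^{K\cup F}$ into $2^f(1+\omega(K))$ classes, by the count in Propositions~\ref{prop:antichain} and~\ref{prop:weight}. Multilinear polynomials with independent leading forms are independent functions. Lemma~\ref{lem:equivariant}(2) therefore gives
\[
\dim\rho(\mathcal L)\le2^f(1+\omega(K)).
\]
By Lemma~\ref{lem:equivariant}(1), it suffices to show that the image of $\rho$ has dimension at least $2^f(1+|K|/2)$.

Frozen variables are units on $X$. So this image contains the module generated by the $\rho(\gamma)^{[j]}$ over the exterior algebra on the frozen classes. Adjoin new frozen generators $z_k$, $k\in K$, which multiplies the dimension of the module by $2^{|K|}$. Then substitute $a_k\mapsto a_k+z_k$ for $k\in K$. By Proposition~\ref{prop:chern}, $\rho(\gamma)$ becomes
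\[
\gamma_2+\sum_{k\in K}a_k\eta_k+\gamma_0.
\]
Here $\gamma_2$ is quadratic in the $a_k$ with $k\in K$, the form $\gamma_0$ is frozen, and $\eta_k$ is $y_k$ with each $a_l$, $l\in K$, replaced by $z_l$. The $\eta_k$ are independent, so we may complete them to a basis of the frozen linear forms by $f$ further elements. Dropping $\gamma_0$ does not change the module. Let $\gamma'$ be what remains.

Let $\zeta$ be a squarefree monomial in the $f$ further elements, let $I\subset K$, and let $0\le j\le|K|-|I|$. The part of $\gamma'^{[j]}\eta_I\zeta$ of lowest degree in the $a_k$, $k\in K$, is
\[
\sum_{J\subset K\setminus I,\ |J|=j}a_J\,\eta_{I\cup J}\,\zeta\ne0.
\]
Different triples $(\zeta,I,j)$ give disjoint sets of monomials. So we have found $2^f\sum_I(|K|-|I|+1)=2^{f+|K|}(1+|K|/2)$ independent elements, as required.
\end{proof}

\section{Maximality for line graphs of trees}\label{sec:maximal}

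In this section, we prove the converse for a wider class of cluster varieties.

\begin{thm}\label{thm:maximal}
Suppose $\Sigma$ is skew-symmetric with a sink-recurrent quiver, and every block is the line graph of a tree. Then $X(\Sigma)$ is maximal.
\end{thm}

For a smooth real variety $Y$, let $\mathcal H^q$ be the Zariski sheaf associated with $H^q_{\text{\'et}}(-,\FF)$. Put $A^i(Y)=\bigoplus_qH^i(Y,\mathcal H^q)$, graded by $q$. A unit $z$ has a class $(z)\in A^0(Y)$ of degree $1$, which depends only on $z$ modulo squares. We have $(-1)=u$, $(z)^2=u(z)$ and $(z)(1-z)=0$. We use the following facts.
\begin{enumerate}
\item[(A1)] For irreducible $Y$, the ring $A^0(Y)$ consists of the classes in the Galois cohomology of $\RR(Y)$ which are unramified along every divisor \cite{BO}.
\item[(A2)] For a smooth divisor $Z$ with complement $U$ there is an $A^0(Y)$-linear exact sequence
\[
A^{i-1}(U)\to A^{i-1}(Z)\to A^i(Y)\to A^i(U)\to A^i(Z),
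\]
which is homogeneous once degrees on $Z$ are raised by $1$. Also $A^i(Y\times\mathbb A^1)=A^i(Y)$ \cite{BO,Ros}. Consequently a split torus has $A^i=0$ for $i>0$, and its $A^0$ is free over $\FF[u]$ on the squarefree products of the coordinate classes.
\item[(A3)] There is an $\FF[u]$-linear spectral sequence $H^i(Y,\mathcal H^q)\Rightarrow H^{i+q}_{C_2}(Y(\CC))$. For $q>\dim Y$ we have $H^i(Y,\mathcal H^q)\cong H^i(Y(\RR))$ \cite[Section 2]{CTS}.
\end{enumerate}
We will show that each $A^i(X(\Sigma))$ is free over $\FF[u]$.

\subsection{Modules coming from $GL_2$}

Let $\mathcal S=\FF[u,e_1,e_2,\dots]$ with $\deg e_j=j$, and write $e(t)=1+\sum_je_jt^j$. Let $P$ be a finite-dimensional polynomial representation of the algebraic group $GL_2$ over $\FF$, homogeneous of degree $d$. Grade $P$ by the weights of $\operatorname{diag}(1,z)$. We make $\widetilde P=P\otimes\FF[u]$ a graded $\mathcal S$-module by letting $e(t)$ act through the matrix
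\[
\begin{pmatrix}1&0\\t&1+ut\end{pmatrix}.
\]
These matrices commute for different values of $t$. If $V$ is the standard representation, then
\begin{equation}\label{eq:tensor}
\widetilde{V^{\otimes d}}=\FF[u,s_1,\dots,s_d]/(s_a^2-us_a),\qquad e(t)=\prod_a(1+s_at).
\end{equation}
Let $\mathcal W_d$ be the category of graded $\mathcal S$-modules with a finite filtration whose factors have the form $\widetilde P$, with $P$ of degree $d$. Morphisms preserve degree. All its objects are free of finite rank over $\FF[u]$.

\begin{lem}\label{lem:wide}
The category $\mathcal W_d$ is closed under kernels, cokernels and extensions. Raising degrees by $1$ and multiplying $e(t)$ by $1+ut$ takes $\mathcal W_{d-2}$ to $\mathcal W_d$.
\end{lem}

\begin{proof}
We first show that every morphism $\phi\colon\widetilde P\to\widetilde{P'}$ comes from a $GL_2$-map. Write $\phi=\sum_{i\ge0}u^i\phi_i$, where $\phi_i\colon P\to P'$ lowers degree by $i$. Setting $u=0$ shows that $\phi_0$ commutes with the lower unipotent subgroup. It also commutes with the diagonal torus, since it preserves degree and $P,P'$ have the same central character. So $\phi_0$ commutes with a Borel subgroup, and hence with $GL_2$.

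Now $\phi-\phi_0$ is a morphism. If it is nonzero, its first nonzero term $\phi_i$ is again fixed by the lower unipotent subgroup. But its weight in $\operatorname{Hom}(P,P')$ is $-i$ times the root of that subgroup, whereas a weight vector fixed by the subgroup has dominant weight. So $\phi=\phi_0$.

By Schur's lemma, a nonzero map between modules $\widetilde P$ with $P$ simple is an isomorphism. In any abelian category, the objects finitely filtered by a family with this property are closed under kernels, cokernels and extensions \cite[1.2]{Rin}. These objects form $\mathcal W_d$, because $P\mapsto\widetilde P$ is exact. The operation in the last assertion is tensoring with the determinant.
\end{proof}

\subsection{Frames}

\begin{defn}
A \emph{frame} for $\Sigma$ is a list $\sigma_1,\dots,\sigma_d$ of Laurent monomials with coefficients $\pm1$, taken modulo squares, with two properties.
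\begin{enumerate}
\item Their exponent vectors form a basis of $\FF^d$.
\item For $k\in M$, the set $\partial k$ of indices $a$ for which $x_k$ has odd exponent in $\sigma_a$ has two elements, and $\prod_{a\in\partial k}\sigma_a=\hy_k$ modulo squares.
\end{enumerate}
The \emph{total class} of the frame is $e(t)=\prod_a(1+(\sigma_a)t)$.
\end{defn}

This is the total Stiefel--Whitney class of the quadratic form $\langle\sigma_1,\dots,\sigma_d\rangle$.

\begin{lem}\label{lem:framesExist}
If every block of a skew-symmetric seed is the line graph of a tree, then the seed has a frame after adjoining isolated frozen variables.
\end{lem}

\begin{proof}
View $M$ as the edge set of a forest. For each tree, adjoin a frozen variable $z$, choose a root $o$, and put $\sigma_o=z\prod_{k\ni o}x_k$. Moving away from the root along an edge $k=aa'$, put $\sigma_{a'}=\sigma_a\hy_k$. Modulo $2$, the entry $b_{lk}$ is the number of common endpoints of $l$ and $k$. So $x_l$ has odd exponent in $\sigma_a$ exactly when $a$ is an endpoint of $l$.

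The $\sigma_a$ are independent modulo squares, because the $\hy_k$ and the $\sigma_o$ are. Their mutable exponents span $\FF^M$, because a forest has no cycles. So we can complete them to a basis using frozen variables.
\end{proof}

\begin{lem}\label{lem:framesMutate}
Given a frame for a skew-symmetric seed, multiply $\sigma_a$ by $1+\hy_k$ for both $a\in\partial k$. The result is a frame for the seed mutated at $k$, with the same total class.
\end{lem}

\begin{proof}
By \eqref{eq:mutation}, the new elements are, modulo squares, signed monomials in the new cluster. The variable $x'_k$ takes the place of $x_k$, and the exponent of $x_j$ changes by $[-b_{jk}]_+$ in the two affected elements. So (1) holds, as does (2) for $k$.

Let $l\ne k$ be mutable, and put $r=[b_{kl}]_+=[-b_{lk}]_+$. Reading the exponent of $x_k$ in $\hy_l$ gives $b_{kl}\equiv|\partial k\cap\partial l|\pmod2$. The new set for $l$ is $\partial l+r\,\partial k$. It has two elements, since $r$ can be odd only if $b_{kl}$ is odd. The product of the new elements over this set is $\hy_l\hy_k^r(1+\hy_k)^{b_{kl}}$, which is $\hy_l'$ modulo squares.

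Finally, let $\partial k=\{a,a'\}$. The sum $(\sigma_a)+(\sigma_{a'})=(\hy_k)$ is unchanged. The product $(\sigma_a)(\sigma_{a'})$ changes by $(1+\hy_k)(\hy_k)+(1+\hy_k)^2=(1+\hy_k)(-\hy_k)=0$.
\end{proof}

Suppose $X=X(\Sigma)$ is smooth. The coefficients of $e(t)$ are polynomials in classes of units on $T$, and also on each $T_k$. By Lemma~\ref{lem:walls} and (A1), they lie in $A^0(X)$. So a frame makes each $A^i(X)$ a graded $\mathcal S$-module, and mutation does not change this structure.

\subsection{Induction on sinks}

\begin{prop}\label{prop:inW}
Suppose $\Sigma$ has a sink-recurrent quiver and a frame. Then $A^i(X(\Sigma))\in\mathcal W_d$ for all $i$.
\end{prop}

\begin{proof}
We induct on $m$. For $m=0$, use (A2) and \eqref{eq:tensor} with $s_a=(\sigma_a)$. For $m>0$, Lemma~\ref{lem:framesMutate} lets us mutate until there is a sink $s$ as in the definition of sink-recurrence. Let $I$ be its set of mutable neighbors, and put $M''=M\setminus(I\cup\{s\})$. The open set $U=\{x_s\ne0\}$ of $X=X(\Sigma)$ is obtained by freezing $s$. It has the same frame, so $A^i(U)\in\mathcal W_d$.

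Next we describe $Z=\{x_s=0\}$. Since $s$ is a sink, $\hy_s$ and $\bar x=(1+\hy_s)/x_s$ are regular on $X$. So $\hy_s=-1$ on $Z$, and $Z$ lies in the open set $X_I$ obtained by freezing $I$.

Let $\Lambda$ be the lattice of monomials not involving $x_s$. The elements $\hy_s$ and $\hy_l$, $l\in M''$, are part of a basis of $\Lambda$. Choose $\nu\colon\Lambda\to\ZZ$ with $\nu(\hy_s)=1$ and $\nu(\hy_l)=0$. Then $\ker\nu$ has a basis consisting of the $x_l\hy_s^{-\nu(x_l)}$, $l\in M''$, and of monomials in the variables indexed by $F\cup I$. With the same $\hy_l$, this basis is a seed $\Sigma''$ of really full rank. It has $d-2$ variables, and its quiver is the induced one on $M''$. The seed of $X_I$ has the same tori as the disjoint union of $\Sigma''$ with the seed having mutable variable $x_s$ and frozen variable $\hy_s$. Hence
\[
X_I=X(\Sigma'')\times\{(x_s,\bar x):x_s\bar x\ne1\},\qquad Z=X(\Sigma'')\times\mathbb A^1.
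\]

We claim that the $\sigma_a$ with $a\notin\partial s$, restricted to $\hy_s=-1$, form a frame for $\Sigma''$. Together with $\hy_s$ they give a basis of $\Lambda/2\Lambda$, which proves (1). For $l\in M''$, the intersection $\partial l\cap\partial s$ has even size because $b_{sl}=0$. Also $\partial l\ne\partial s$, because $\hy_l$ and $\hy_s$ are independent modulo squares. So the two sets are disjoint, which proves (2).

The generic point of $Z$ lies in $T_s$, where we can compute $e(t)$ from the mutated frame. On $Z$, the two elements indexed by $\partial s$ have product $-1$ modulo squares. They contribute
\[
(1+(\sigma)t)(1+(-\sigma)t)=1+ut.
\]
So $e(t)|_Z$ is $1+ut$ times the total class of the frame for $\Sigma''$. By induction and Lemma~\ref{lem:wide}, $A^i(Z)$ with degrees raised by $1$ lies in $\mathcal W_d$. The four outer terms in (A2) now lie in $\mathcal W_d$, and by Lemma~\ref{lem:wide} so does $A^i(X)$.
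\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Adjoining an isolated frozen variable doubles both total Betti numbers. So by Lemma~\ref{lem:framesExist} we may assume there is a frame. By Proposition~\ref{prop:inW}, the $E_2$-page in (A3) is free over $\FF[u]$. By the second part of (A3), its rank is $b_*(X(\RR))$, which is also the rank of the abutment. The first nonzero differential would lower the rank, so there is none. Thus $H^*_{C_2}(X(\CC))$ is free, and Lemma~\ref{lem:equivariant}(1) applies.
\end{proof}

\section{Deducing the main theorems}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The variety $\rich{v,w}$ is smooth, and it equals $X(\Sigma)$ by Theorem~\ref{thm:seed}. Combine Lemma~\ref{lem:walls} with Propositions~\ref{prop:antichain} and~\ref{prop:weight}. In simply laced types the relation $\rightsquigarrow$ is symmetric, so every set of blocks is an antichain.
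\end{proof}

\begin{rmk}
The proof uses only smoothness and really full rank. So the formula also holds for all braid varieties \cite{CGGLSS,GLSB}, including reduced double Bruhat cells and open positroid varieties.
\end{rmk}

\begin{example}\label{ex:table}
For $\rich{e,w_0}$, the formula explains the sporadic values in small rank found in \cite{SSV97,Zel,MR02,GSVb}. Here $f$ is the rank of $G$.
\[
\begin{array}{c|c|c}
\text{type}&(p,g)\text{ for each block}&\text{components}\\\hline
A_2&(2,0)&4(1+1/2)=6\\
A_3&(4,0)&8(1+3/2)=20\\
A_4&(6,1)&16(1+9/4)=52\\
G_2&(4,1)&4(1+7/4)=11\\
B_2&(2,0),(2,0)\text{, comparable}&4(1+1/2+1/2)=8\\
B_3&(4,1),(3,0)\text{, comparable}&8(1+7/4+1)=30
\end{array}
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The inequality is Proposition~\ref{prop:defect}. The ``if'' direction follows from Theorems~\ref{thm:seed} and~\ref{thm:maximal}, in every simply laced type. It remains to check that $|K|>2\omega(K)$ unless $K$ is the line graph of a tree.

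If $K$ is not a line graph, then $|K|-2\omega(K)\ge2$ by Proposition~\ref{prop:weight}. Otherwise
\[
|K|-2\omega(K)=g+(p-5)(1-2^{-g}).
\]
Suppose $g\ge1$, so that $p\ge3$. The right side is then positive unless $(p,g)=(3,1)$. In that case $K$ is a triangle or a path on three vertices, and both are line graphs of trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $v=e$, the quiver is the wiring diagram quiver of \cite{BFZ}. Regard each bounded chamber as the interval between its two crossings. Consecutive chambers at one height are joined by a single arrow, always in the same horizontal direction. Chambers at adjacent heights are joined when their intervals interlace, by a single arrow in the opposite horizontal direction. A triangle consists of two consecutive chambers and a third which interlaces both. So there are no multiple arrows, and every triangle is an oriented cycle. In particular, no four vertices are pairwise adjacent.

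If a block is the line graph of a tree, that tree therefore has all degrees at most $3$. The arrows determine a way to complete it to a trivalent planar tree. Thus the block is the quiver of a triangulated polygon, and has type $A_r$. Conversely, every quiver of type $A_r$ comes from a triangulated polygon, and its graph is the line graph of the dual tree. The first assertion now follows from Theorem~\ref{thm:B}.

For $w=w_0$, the quiver is a triangular grid with $\binom{n-1}{2}$ vertices. For $n\le4$ it is empty, a vertex or a triangle. For $n\ge5$ it contains two triangles sharing an edge. In the line graph of a tree, their four vertices would be pairwise adjacent, which we have excluded.
\end{proof}

\begin{rmk}
For $\rich{e,w_0}$, Theorem~\ref{thm:B} shows that the two total Betti numbers differ by at least $24$ when $n=5$. With the count in \cite{SSV98}, they differ by at least $2^{n-1}\bigl(\binom{n-1}{2}-4\bigr)$ when $n\ge6$. The case $n=5$ agrees with earlier computations: the $52$ components are contractible \cite{AS}, while the cluster type is $D_6$, whose rational cohomology is given in \cite{LS}.
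\end{rmk}

\begin{thebibliography}{CGGLSS}

\bibitem[AS]{AS} E.~Alves and N.~Saldanha, \emph{On the homotopy type of intersections of two real Bruhat cells}, Int. Math. Res. Not. (2023).

\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem[BFMH]{BFMH} F.~Bihan, M.~Franz, C.~McCrory and J.~van Hamel, \emph{Is every toric variety an M-variety?}, Manuscripta Math. 120 (2006).

\bibitem[BO]{BO} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

\bibitem[BH]{BH} R.~Brown and S.~Humphries, \emph{Orbits under symplectic transvections I}, Proc. London Math. Soc. 52 (1986).

\bibitem[CGGLSS]{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025).

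\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and C.~Scheiderer, \emph{Zero-cycles and cohomology on real algebraic varieties}, Topology 35 (1996).

\bibitem[Cuy]{Cuy} H.~Cuypers, \emph{Line graphs of multi-graphs and the forbidden graph $E_6$}, preprint (2021).

\bibitem[FG]{FG} V.~Fock and A.~Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[GLSB]{GLSB} P.~Galashin, T.~Lam and M.~Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, arXiv:2301.07268.

\bibitem[GLSBS]{GLSBS} P.~Galashin, T.~Lam, M.~Sherman-Bennett and D.~Speyer, \emph{Braid variety cluster structures, I: 3D plabic graphs}, arXiv:2210.04778.

\bibitem[GSV1]{GSVa} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. 3 (2003).

\bibitem[GSV2]{GSVb} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{The number of connected components in double Bruhat cells for nonsimply-laced groups}, Proc. Amer. Math. Soc. 131 (2003).

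\bibitem[Ing]{Ing} G.~Ingermanson, \emph{Cluster algebras of open Richardson varieties}, PhD thesis, University of Michigan (2019).

\bibitem[LS]{LS} T.~Lam and D.~Speyer, \emph{C
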